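# A short proof of Olshanski's determinantal formulas for Jacobi polynomials and classical characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanski found a Cauchy-type identity and a $K\times K$ determinantal formula for the restriction of an $N$-variate Jacobi polynomial to $K$ variables. He also showed that the matrix entries are elementary for symplectic and orthogonal characters. We give a short proof of all these results. It rests on one linear map, which sends simple fractions to Jacobi polynomials. The Cauchy-type identity is then a linear transform of the definition of the restriction coefficients, and the elementary formulas follow from the binomial theorem.

## 1. Introduction

### 1.1. The theorem

Fix real numbers $a,b>-1$ and integers $N>K\ge1$. Put
$$\varepsilon=\frac{a+b+1}2,\qquad M=N-K,\qquad L=M+1,\qquad c_n=(n+\varepsilon)^2 .$$
The numbers $c_0,c_1,\dots$ are distinct, because $2\varepsilon>-1$ and
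$$c_n-c_j=(n-j)(n+j+2\varepsilon).\tag{1}$$
Write $(x)_m=x(x+1)\cdots(x+m-1)$ and $V(x_1,x_2,\dots)=\prod_{i<j}(x_i-x_j)$.

For partitions $\nu=(\nu_1\ge\dots\ge\nu_N\ge0)$ and $\kappa=(\kappa_1\ge\dots\ge\kappa_K\ge0)$, put $n_i=\nu_i+N-i$ and $k_i=\kappa_i+K-i$. Let $P_n^{(a,b)}$ be the Jacobi polynomials. Let $\widetilde P_\nu$ be the multiple of
$$\det\big[P^{(a,b)}_{n_i}(x_j)\big]_{i,j=1}^N\big/V(x_1,\dots,x_N)$$
that equals $1$ at $(1,\dots,1)$. Define $\widetilde P_\kappa$ in the same way, in $K$ variables. The $\widetilde P_\kappa$ form a basis of the symmetric polynomials, so there is a unique finite expansion
$$\widetilde P_\nu(x_1,\dots,x_K,1,\dots,1)=\sum_\kappa\Lambda^N_K(\nu,\kappa)\,\widetilde P_\kappa(x_1,\dots,x_K).\tag{2}$$

The three *classical cases* are $(a,b)=(\frac12,\frac12)$, $(\frac12,-\frac12)$ and $(-\frac12,-\frac12)$. In these cases (2) describes the restriction of normalized characters of $Sp(2N)$, $SO(2N+1)$ and $SO(2N)$ to the subgroup of the same type and rank $K$. For $SO(2N)$ and $\nu_N>0$, the two twin characters are added.

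Define
$$d(\kappa)=\frac{V(c_{k_1},\dots,c_{k_K})}{V(c_{K-1},\dots,c_0)},\qquad F(t)=\prod_{i=1}^N\frac{t^2-c_{N-i}}{t^2-c_{n_i}},$$
$$g_k(t)={}_4F_3\left[\begin{matrix}-k,\ k+2\varepsilon,\ L,\ L+a\\ L+\varepsilon-t,\ L+\varepsilon+t,\ a+1\end{matrix}\,\Big|\,1\right]\qquad(k\ge0),$$
$$A_m=M+m+\varepsilon,\qquad e_m(t)=\frac{2A_m}{t^2-A_m^2}\qquad(m\ge1).$$
Let $\mathcal F$ be the span of $1,e_1,e_2,\dots$. We shall see that the $g_k$ form a basis of $\mathcal F$. Write $(\phi:g_k)$ for the coordinates of $\phi\in\mathcal F$ in this basis, and put $E(m,k)=(e_m:g_k)$.

**Theorem** (Theorems A–D of Olshanski [O], where $a+b\ge-1$ is assumed).

**(A)** *The following identity holds, and it determines the coefficients $\Lambda^N_K(\nu,\kappa)$ uniquely:*
$$\prod_{j=1}^KF(t_j)=\sum_\kappa\frac{\Lambda^N_K(\nu,\kappa)}{d(\kappa)}\,\frac{\det[g_{k_i}(t_j)]_{i,j=1}^K}{\det[g_{K-i}(t_j)]_{i,j=1}^K}.$$

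**(B)** *The functions $g_0F,\dots,g_{K-1}F$ lie in $\mathcal F$, and*
$$\Lambda^N_K(\nu,\kappa)=d(\kappa)\,\det\big[(g_{K-j}F:g_{k_i})\big]_{i,j=1}^K .$$

**(C)** *For every $\phi\in\mathcal F$,*
$$(\phi:g_k)=\delta_{k0}\,\phi(\infty)+\sum_{m\ge\max(k,1)}E(m,k)\operatorname{Res}_{t=A_m}\phi .\tag{3}$$
*Put $B=2M+2\varepsilon+m$. For $1\le k\le m$,*
$$E(m,k)=\frac{2A_m\,(m-1)!\,(B+1)_{k-1}\,(a+1)_k}{(m-k)!\,(L)_k\,(L+a)_k\,(k+2\varepsilon)_k}\;{}_4F_3\left[\begin{matrix}k-m,\ k+1,\ k+a+1,\ B+k\\ L+k,\ L+a+k,\ 2k+2\varepsilon+1\end{matrix}\,\Big|\,1\right],$$
*and for $m\ge1$,*
$$E(m,0)=-\frac{2A_m\,(a+1)}{L(L+a)(2\varepsilon+1)}\;{}_4F_3\left[\begin{matrix}1-m,\ 1,\ a+2,\ B+1\\ L+1,\ L+a+1,\ 2\varepsilon+2\end{matrix}\,\Big|\,1\right].$$

**(D)** *In the classical cases, the entries in* (B) *are given by* (3) *as finite sums of elementary terms. Explicitly, put $\alpha=a+\frac12$ and $\beta=b+\frac12$. Thus $(\alpha,\beta)$ is $(1,1)$, $(1,0)$ or $(0,0)$, and $2\varepsilon=\alpha+\beta$. With the convention $0^0=1$,*
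$$g_k(t)=\gamma_k(t)+\gamma_k(-t),\qquad \gamma_k(t)=\frac{(t-M-\varepsilon)_{k+2\varepsilon}}{2\,t^\beta\,\big((1-2L)(k+\varepsilon)\big)^\alpha\,(t+L+\varepsilon)_k},\tag{4}$$
$$E(m,k)=\frac{2\,(2M+\alpha)!\,A_m^\beta\,(k+\varepsilon)^\alpha}{(m)_{2M+2\varepsilon+1}}\binom{m-k+2M-1}{2M-1}\qquad(1\le k\le m),\tag{5}$$
$$E(m,0)=-\frac{2A_m^\beta\,\big(m+2M+(2M+1)\varepsilon\big)^\alpha}{(m+2M)_{2\varepsilon+1}}\qquad(m\ge1).\tag{6}$$

Formulas (4)–(6) are the nine formulas of [O, Theorems 6.1 and 7.1], written uniformly. We follow the numbering of the arXiv version of [O]. Our $d(\kappa)$ is the one defined in [O, §4]. Sections 1.7 and 8.1 of that version omit its denominator, which is needed, as the case $\nu=0$ shows.

### 1.2. Previous work and what is new

For unitary groups, the analogous theorem is due to Borodin and Olshanski [BO]. Petrov [P] gave a simpler proof of their determinantal formula, which does not yield the Cauchy-type identity. For the theorem above, the only earlier proof I know is the one in [O].

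The contribution of this paper is a simpler proof of the whole theorem. The two proofs compare as follows.

| Statement | Tools in [O] | Tools here |
|---|---|---|
| (A), (B) | The Okounkov–Olshanski binomial formula, a coherency relation, a Cauchy identity for multiparameter and dual Schur functions, and a further expansion in dual Schur functions | A telescoping sum and a change of basis in a determinant |
| (C) | Newton's expansion and the inversion formula for Jacobi polynomials | The same two steps, both obtained from that telescoping sum |
| (4) | Quadratic transformations and a separate limit argument in each case, following E. Rains | The expansion of $(1-u^{-1})^{2M}$ |
| (5), (6) | Part (C), a ${}_4F_3$ summation and a ${}_4F_3$ transformation | The expansion of $(1-u^{-1})^{-2M}$ |

The only facts we quote are two textbook descriptions of the one-variable Jacobi polynomials: their hypergeometric series, and their trigonometric form in the classical cases. The assumption $a+b\ge-1$ is not needed. As a by-product, §6 gives a closed form of (B) in the classical cases that involves neither $g_k$ nor $E(m,k)$.

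Several ingredients have precedents.

- Olshanski observed that $g_k$ and the Jacobi polynomial have the same coefficients in suitable bases, and used this for (C) [O, §5]. The passage from (A) to (B), and the idea of deducing (6) from (5) by setting $t=\infty$, are also taken from [O].
- Gorin and Panova [GP] wrote the left side of (2) as a $K\times K$ determinant, without expanding it in the $\widetilde P_\kappa$. Faraut [F] and Zubov [Z] used divided differences for the analogous problem for orbital measures. Step 2 of §3 is a reduction of this kind.
- Newton interpolation is a standard tool for hypergeometric polynomials; see [V].
- The negative binomial series appears in Biswas's $N\times N$ determinants for branching multiplicities [Bi]. He notes that these also follow from unpublished work of Okada.

The point on which our proof turns is Lemma 1 below. It identifies division by a fixed polynomial in $t^2$ with multiplication by $(x-1)^{N-K}$.

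## 2. From simple fractions to Jacobi polynomials

We use the variables $z=(x-1)/2$ and $y=t^2$. In terms of $y$, the space $\mathcal F$ consists of the rational functions that are bounded at infinity and have only simple poles, all in $\{c_L,c_{L+1},\dots\}$. Put
$$w_\ell(y)=(y-c_0)\cdots(y-c_{\ell-1}),\qquad h_\ell=\ell!\,(a+1)_\ell,\qquad q_\ell=\frac{h_{M+\ell}}{h_M}\,\frac{w_L}{w_{L+\ell}} .$$
Let $p_n(z)=P_n^{(a,b)}(x)/P_n^{(a,b)}(1)$. By [S, (4.21.2)], $p_n(z)={}_2F_1(-n,n+2\varepsilon;a+1;-z)$.

Directly from the definitions,
$$(-n)_\ell(n+2\varepsilon)_\ell=(-1)^\ell w_\ell(c_n),\qquad (L+\varepsilon-t)_\ell(L+\varepsilon+t)_\ell=(-1)^\ell\frac{w_{L+\ell}}{w_L},$$
and $(L)_\ell(L+a)_\ell=h_{M+\ell}/h_M$. So the series for $p_n$ and $g_n$ read
$$p_n=\sum_{\ell=0}^n\frac{w_\ell(c_n)}{h_\ell}\,z^\ell,\qquad g_n=\sum_{\ell=0}^n\frac{w_\ell(c_n)}{h_\ell}\,q_\ell .\tag{7}$$

Let $\mathcal R$ be the span of the fractions $1/(y-c_n)$, $n\ge0$. The functions $1/w_1,1/w_2,\dots$ form a basis of $\mathcal R$, since each has exactly one more pole than its predecessor. For the same reason, $q_0=1,q_1,q_2,\dots$ form a basis of $\mathcal F$. Define linear isomorphisms
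$$J:\mathcal R\to\mathbb C[z],\quad J\Big(\frac1{w_{\ell+1}}\Big)=\frac{z^\ell}{h_\ell};\qquad\qquad T:\mathcal F\to\mathbb C[z],\quad Tq_\ell=z^\ell .$$
By (7),
$$Tg_k=p_k .$$
Since $p_k$ has degree exactly $k$, the $g_k$ form a basis of $\mathcal F$. Moreover, $(\phi:g_k)$ is the coefficient of $p_k$ in $T\phi$.

**Lemma 1.**

(i) *For $\psi\in\mathcal R$, we have $J\psi=\sum_n\big(\operatorname{Res}_{y=c_n}\psi\big)\,p_n$.*

(ii) *If $\psi\in\mathcal R$ and $\psi\sim y^{-r-1}$ as $y\to\infty$, then $h_rJ\psi=z^r+O(z^{r+1})$ as $z\to0$.*

(iii) *For $\phi\in\mathcal F$, we have $h_M\,J(\phi/w_L)=z^M\,T\phi$.*

*Proof.* (i) For $0\le r\le n$ we have Newton's identity
$$\frac{w_r(c_n)}{w_r(y)\,(y-c_n)}=\sum_{\ell=r}^n\frac{w_\ell(c_n)}{w_{\ell+1}(y)} .\tag{8}$$
Indeed, call the left side $X_r$. The $\ell$-th summand is $X_\ell-X_{\ell+1}$, and $X_{n+1}=0$. Taking $r=0$ and comparing with (7) gives $J\big(1/(y-c_n)\big)=p_n$.

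(ii) Since $1/w_{\ell+1}\sim y^{-\ell-1}$, the expansion of $\psi$ in this basis starts with $1/w_{r+1}$, with coefficient $1$.

(iii) For $\phi=q_\ell$, both sides equal $z^{M+\ell}$. ∎

## 3. Proof of (A) and (B)

For polynomials $f_1,\dots,f_n$ in $z$, write
$$D(f_1,\dots,f_n)=\det[f_i(z_j)]_{i,j=1}^n\big/V(z_1,\dots,z_n).$$

**Step 1: normalization.** By (7) and the Cauchy–Binet formula, the homogeneous part of degree $\binom K2$ of $\det[p_{k_i}(z_j)]$ is $\det[w_{K-j}(c_{k_i})/h_{K-j}]\cdot V(z_1,\dots,z_K)$. Each $w_\ell$ is monic of degree $\ell$. Hence the value of $D(p_{k_1},\dots,p_{k_K})$ at the origin is
$$V(c_{k_1},\dots,c_{k_K})\big/(h_0\cdots h_{K-1})\ne0 .$$
As $D(p_{K-1},\dots,p_0)$ is a constant, it follows that
$$\widetilde P_\kappa=\frac1{d(\kappa)}\,\frac{\det[p_{k_i}(z_j)]}{\det[p_{K-i}(z_j)]} .\tag{9}$$

**Step 2: restriction.** We have $F=w_N/Q$, where $Q=\prod_{i=1}^N(y-c_{n_i})$. For $0\le r<N$, the function $F/w_{r+1}$ is a monic polynomial of degree $N-r-1$ divided by $Q$. In particular, it lies in $\mathcal R$. Put
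$$f_r=h_r\,J(F/w_{r+1}).$$
By Lemma 1(i), $f_r$ lies in the span of $p_{n_1},\dots,p_{n_N}$. By Lemma 1(ii),
$$f_r=z^r+O(z^{r+1}).\tag{10}$$
So $f_0,\dots,f_{N-1}$ is a basis of that span, and $D(f_{N-1},\dots,f_0)$ is proportional to $\widetilde P_\nu$.

Set $z_N=0$. By (10), the last column of the determinant becomes $(0,\dots,0,1)^{\mathsf T}$. The denominator becomes $z_1\cdots z_{N-1}V(z_1,\dots,z_{N-1})$. Thus
$$D(f_{N-1},\dots,f_0)\big|_{z_N=0}=D(f_{N-1}/z,\dots,f_1/z).$$
The polynomials $f_{r+1}/z$ again satisfy (10), so we can repeat this step. Doing it $N$ times gives $1$, which shows that $D(f_{N-1},\dots,f_0)=\widetilde P_\nu$. Doing it $M$ times gives
$$\widetilde P_\nu(x_1,\dots,x_K,1,\dots,1)=D(z^{-M}f_{N-1},\dots,z^{-M}f_M).\tag{11}$$

**Step 3: applying $T^{-1}$.** Let $0\le\ell<K$. The function $q_\ell F$ is bounded at infinity and is a constant multiple of $w_L\cdot(F/w_{L+\ell})$. The second factor lies in $\mathcal R$, and the first removes any poles at $c_0,\dots,c_M$. So $q_\ell F\in\mathcal F$. By (7), also $g_\ell F\in\mathcal F$.

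Lemma 1(iii) gives $T(q_\ell F)=z^{-M}f_{M+\ell}$. Therefore (11) becomes
$$\widetilde P_\nu(x_1,\dots,x_K,1,\dots,1)=\frac{\det[T(q_{K-i}F)(z_j)]}{\det[z_j^{K-i}]}=\frac{\det[T(g_{K-i}F)(z_j)]}{\det[p_{K-i}(z_j)]} .$$
The second equality holds because, by (7), the same invertible triangular matrix takes $(q_\ell)_{\ell<K}$ to $(g_\ell)_{\ell<K}$ and $(z^\ell)_{\ell<K}$ to $(p_\ell)_{\ell<K}$.

Substitute this and (9) into the definition (2), and clear the common denominator:
$$\det[T(g_{K-i}F)(z_j)]=\sum_\kappa\frac{\Lambda^N_K(\nu,\kappa)}{d(\kappa)}\det[p_{k_i}(z_j)] .$$
Now apply $T^{-1}$ in each variable:
$$\det[g_{K-i}(t_j)F(t_j)]=\sum_\kappa\frac{\Lambda^N_K(\nu,\kappa)}{d(\kappa)}\det[g_{k_i}(t_j)] .$$
Dividing by $\det[g_{K-i}(t_j)]$ gives the identity in (A). The products $g_{m_1}(t_1)\cdots g_{m_K}(t_K)$ are linearly independent. Comparing coefficients of $g_{k_1}(t_1)\cdots g_{k_K}(t_K)$ gives (B) and the uniqueness in (A). ∎

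## 4. Proof of (C)

Let $n=M+m$. Identity (8) with $r=L$, multiplied by $2A_mw_L(y)/w_L(c_n)$, expands $e_m$ in the $q_\ell$. Lemma 1(i), applied to $1/w_{\ell+1}$, expands $z^\ell$ in the $p_k$. The results are
$$Te_m=\sum_{\ell=1}^m\frac{w_{M+\ell}(c_n)}{w_L(c_n)}\,\frac{2A_m\,z^\ell}{(L)_\ell(L+a)_\ell},\qquad z^\ell=h_\ell\sum_{k=0}^\ell\frac{p_k}{w'_{\ell+1}(c_k)} .$$
Hence
$$E(m,k)=\sum_{\ell=\max(k,1)}^m\theta_\ell,\qquad \theta_\ell=\frac{2A_m\,h_\ell}{(L)_\ell(L+a)_\ell}\cdot\frac{w_{M+\ell}(c_n)}{w_L(c_n)\,w'_{\ell+1}(c_k)} .$$
In particular, $E(m,k)=0$ for $k>m$. Formula (3) now follows from $g_0=1$ and the partial fraction expansion $\phi=\phi(\infty)+\sum_m(\operatorname{Res}_{t=A_m}\phi)\,e_m$.

When $\ell$ increases by $1$, the second fraction in $\theta_\ell$ is multiplied by $(c_n-c_{M+\ell})/(c_k-c_{\ell+1})$. So by (1),
$$\frac{\theta_{\ell+1}}{\theta_\ell}=\frac{(\ell+1)(\ell+a+1)(\ell-m)(\ell+B)}{(\ell+L)(\ell+L+a)(\ell-k+1)(\ell+k+2\varepsilon+1)} .$$
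With summation index $\ell-\max(k,1)$, this is the term ratio of the corresponding ${}_4F_3$ series in (C).

It remains to check that the first term is the stated prefactor. For $k\ge1$, this follows from
$$\frac{w_{M+k}(c_n)}{w_L(c_n)}=\frac{(m-1)!}{(m-k)!}\,(B+1)_{k-1},\qquad w'_{k+1}(c_k)=k!\,(k+2\varepsilon)_k .$$
For $k=0$, it follows from $w_2'(c_0)=-(2\varepsilon+1)$. ∎

## 5. Proof of (D)

We treat the three classical cases together. Put $x=(u+u^{-1})/2$, so that
$$(4z)^{\pm M}=u^{\pm M}(1-u^{-1})^{\pm2M}.\tag{12}$$
For $x=\cos\theta$, the polynomial $p_n$ is proportional to $\sin((n+1)\theta)/\sin\theta$, to $\sin((n+\frac12)\theta)/\sin(\theta/2)$, or to $\cos n\theta$, respectively [S, (4.1.7), (4.1.8)]. Normalizing at $u=1$ gives
$$p_n=\frac{\chi_n}{\chi_0},\qquad\text{where}\quad\chi_n=\frac{u^{n+\varepsilon}+(-1)^\alpha u^{-n-\varepsilon}}{(n+\varepsilon)^\alpha} .$$
Listing the factors of $h_r$ and $w_L$ gives
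$$4^rh_r=(2r+\alpha)!,\qquad \omega(t):=t^{\alpha-1}w_L(t^2)=t^{-\beta}\,(t-M-\varepsilon)_{2M+2\varepsilon+1}.\tag{13}$$

For $\phi\in\mathcal F$, put $\rho_n=\operatorname{Res}_{y=c_n}(\phi/w_L)$. Parts (i) and (iii) of Lemma 1, multiplied by $4^M\chi_0$, say that
$$(4z)^M\sum_k(\phi:g_k)\,\chi_k=(2M+\alpha)!\sum_n\rho_n\,\chi_n .\tag{14}$$
We use this identity in both directions.

**Proof of (4).** Define a linear map $S$ by $Su^\tau=1/(t-\tau)$ for $\tau\in\mathbb Z+\varepsilon$. Then $S\chi_n=2t^{1-\alpha}/(t^2-c_n)$. So $S$ sends $\sum_n\rho_n\chi_n$ to $2\phi/\omega$.

Put $\Pi(t)=(t-M)_{2M+1}$. By (12) and the binomial theorem,
$$S\big((4z)^Mu^\tau\big)=\sum_{j=0}^{2M}\binom{2M}j\frac{(-1)^j}{t-\tau-M+j}=\frac{(2M)!}{\Pi(t-\tau)} ,$$
where the last equality is checked by comparing residues. Applying $S$ to (14) with $\phi=g_k$ therefore gives
$$g_k(t)=\frac{\omega(t)}{2\big((2L-1)(k+\varepsilon)\big)^\alpha}\left[\frac1{\Pi(t-k-\varepsilon)}+\frac{(-1)^\alpha}{\Pi(t+k+\varepsilon)}\right].$$
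The second summand equals $\gamma_k(t)$. This follows from (13) and the identity
$$(t-M-\varepsilon)_{2M+2\varepsilon+1}\,(t+L+\varepsilon)_k=(t-M-\varepsilon)_{k+2\varepsilon}\,\Pi(t+k+\varepsilon),$$
both sides of which equal $(t-M-\varepsilon)_{2M+2\varepsilon+k+1}$. The first summand is the second with $t$ replaced by $-t$, because $\Pi$ is odd and $\omega(-t)=(-1)^{\alpha-1}\omega(t)$. This proves (4).

**Proof of (5).** Divide (14) by $(4z)^M$ and expand in descending powers of $u$, using
$$(4z)^{-M}=\sum_{j\ge0}\binom{j+2M-1}{2M-1}u^{-M-j}.$$
Compare the coefficients of $u^{k+\varepsilon}$ for $k\ge0$. On the right, the terms $u^{-n-\varepsilon}$ of $\chi_n$ produce only negative powers and do not contribute. Put $\eta_k=2$ if $k=\varepsilon=0$, in which case $\chi_0=2$, and put $\eta_k=1$ otherwise. We obtain
$$(\phi:g_k)=\frac{(2M+\alpha)!\,(k+\varepsilon)^\alpha}{\eta_k}\sum_{n\ge k+M}\binom{n-k+M-1}{2M-1}\frac{\rho_n}{(n+\varepsilon)^\alpha}.\tag{15}$$

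Take $\phi=e_m$ and $1\le k\le m$. The only pole $c_n$ of $e_m/w_L$ with $n>M$ is at $n=M+m$. For this $n$, (13) gives
$$\frac{\rho_n}{(n+\varepsilon)^\alpha}=\frac2{\omega(A_m)}=\frac{2A_m^\beta}{(m)_{2M+2\varepsilon+1}} .$$
This proves (5).

**Proof of (6).** Since $e_m(\infty)=0$ and $g_k(\infty)=1$, we have $E(m,0)=-\sum_{k=1}^mE(m,k)$. For $i=0,1$, take the coefficient of $v^m$ in the product of $v(1-v)^{-1-i}$ and $(1-v)^{-2M}$. This gives
$$\sum_{k=1}^mk^i\binom{m-k+2M-1}{2M-1}=\frac{(m)_{2M+i}}{(2M+i)!} .$$
Consequently,
$$(2M+\alpha)!\sum_{k=1}^m(k+\varepsilon)^\alpha\binom{m-k+2M-1}{2M-1}=(m)_{2M}\,\big(m+2M+(2M+1)\varepsilon\big)^\alpha .$$
Summing (5) over $k$ now gives (6). The proof of the theorem is complete. ∎

## 6. A closed form in the classical cases

Formula (15) can be applied directly to the matrix entries in (B). This removes both $g_k$ and $E(m,k)$ from the answer.

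**Corollary.** *In the classical cases, for all $\nu$ and $\kappa$,*
$$\Lambda^N_K(\nu,\kappa)=V(c_{k_1},\dots,c_{k_K})\,\prod_{i=1}^K\frac{(2N-2i+\alpha)!\,(k_i+\varepsilon)^\alpha}{(2K-2i+\alpha)!\;\eta_{k_i}}\cdot\det\big[H_j(k_i)\big]_{i,j=1}^K,$$
*where $H_j$ is the piecewise polynomial function*
$$H_j(k)=\sum_{r:\ n_r\ge k+M}\binom{n_r-k+M-1}{2M-1}\,\frac{(n_r+\varepsilon)^{2j-2-\alpha}}{\prod_{s\ne r}(c_{n_r}-c_{n_s})} .$$

*Proof.* By (7), column operations replace $g_{K-j}F$ in (B) by
$$\frac{w_{K-j}(c_{K-j})}{h_{K-j}}\,q_{K-j}F=w_{K-j}(c_{K-j})\,\frac{h_{N-j}}{h_{K-j}\,h_M}\cdot\frac{w_L}Q\cdot\frac{w_N}{w_{N-j+1}} .$$
The last factor is a monic polynomial of degree $j-1$, so further column operations replace it by $y^{j-1}$.

Now apply (15) to $\phi=y^{j-1}w_L/Q$. For this function, $\rho_{n_r}=c_{n_r}^{j-1}/Q'(c_{n_r})$, and all other $\rho_n$ vanish. The constants combine as stated, because
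$$\prod_{j=1}^Kw_{K-j}(c_{K-j})=V(c_{K-1},\dots,c_0),\qquad \frac{(2M+\alpha)!\,h_{N-j}}{h_{K-j}\,h_M}=\frac{(2N-2j+\alpha)!}{(2K-2j+\alpha)!}.\qquad∎$$

For $K=1$ and $k\ge1$, this gives the symplectic and orthogonal discrete B-splines of [O, §8.2]. The same formula covers $k=0$. (The separate expressions for $k=0$ in the arXiv version of [O, §8.2] omit the residues of $F$.)

As a check, restrict the defining representation of $Sp(6)$ to $Sp(4)$, and take $\kappa=(1,0)$. The corollary gives
$$\Lambda^3_2\big((1,0,0),(1,0)\big)=2880\,\det\begin{pmatrix}1/720&1/45\\-7/720&1/90\end{pmatrix}=\frac23,$$
in agreement with $\mathbb C^6=\mathbb C^4\oplus\mathbb C\oplus\mathbb C$.

## References

[Bi] D. Biswas, *New branching formulae for classical groups and relations among them*, arXiv:2402.01436.

[BO] A. Borodin and G. Olshanski, *The boundary of the Gelfand–Tsetlin graph: a new approach*, Adv. Math. 230 (2012), 1738–1779.

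[F] J. Faraut, *Rayleigh theorem, projection of orbital measures and spline functions*, Adv. Pure Appl. Math. 6 (2015), 261–283.

[GP] V. Gorin and G. Panova, *Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory*, Ann. Probab. 43 (2015), 3052–3132.

[O] G. Olshanski, *Characters of classical groups, Schur-type functions and discrete splines*, Sb. Math. 214 (2023), 1585–1626; arXiv:2307.05160.

[P] L. Petrov, *The boundary of the Gelfand–Tsetlin graph: new proof of Borodin–Olshanski's formula, and its q-analogue*, Mosc. Math. J. 14 (2014), 121–160; arXiv:1208.3443.

[S] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

[V] L. Verde-Star, *A unified construction of all the hypergeometric and basic hypergeometric families of orthogonal polynomial sequences*, arXiv:2002.07932.

[Z] D. Zubov, *Projections of orbital measures for classical Lie groups*, Funct. Anal. Appl. 50 (2016), 228–232; arXiv:1612.07521.
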